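\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sH}{\mathcal H}
\newcommand{\Cl}{\mathcal C}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\te}{\tilde e}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\md}{mid}

\begin{document}

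\title[Branching rules for Hecke--Clifford superalgebras]
{Highest weights and modular branching rules for Hecke--Clifford superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At a root of unity, the irreducible supermodules of the Hecke--Clifford
superalgebra can be labelled either by highest weights, through the queer
$q$-Schur superalgebra, or by the vertices of a crystal of twisted affine type.
We prove that the two labellings agree at every root of unity $q\neq-1$, of odd
or even order. We also prove that the primitive vectors of restricted weight in
the restriction of an irreducible supermodule are governed by normal nodes. For
$q=1$ these are theorems of Kleshchev and Shchigolev. Our proof includes that
case and uses no lowering operators.
\end{abstract}

\maketitle

\section{Introduction}

Kleshchev's modular branching rule \cite{Kl} describes the restriction of an
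irreducible representation of the symmetric group $\fS_r$ to $\fS_{r-1}$ in
terms of the normal and good nodes of a Young diagram. Brundan \cite{Br}
extended it to Hecke algebras of type $A$. In both cases the rule shows that the
classical labelling of the irreducible modules agrees with their labelling by
the crystal of the basic representation of an affine Lie algebra. Ariki
\cite{Ar} made the corresponding identification for cyclotomic Hecke algebras,
and Losev \cite{Lo} computed the crystals of highest weight categorifications.

For spin representations the Hecke algebra is replaced by Olshanski's
Hecke--Clifford superalgebra \cite{Ol}, which becomes the Sergeev superalgebra
at $q=1$. Its irreducible supermodules have again been classified in two ways.
The classification by highest weights is due to Brundan and Kleshchev \cite{BK2}
for $q=1$, and to Mori \cite{Mo}, in cellular form, for arbitrary $q$. The
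classification by crystals is due to Brundan and Kleshchev \cite{BK1} when the
quantum characteristic $e$ is odd, and to Tsuchioka \cite{Ts} when it is even.
The first classification is concrete and tied to the queer supergroup, whereas
the second carries the branching rule. For $q=1$, Kleshchev and Shchigolev
matched them in the memoir \cite{KS} by developing lowering operators for the
supergroup $Q(n)$. They also obtained a rule for normal nodes, which is not part
of the crystal theory. To our knowledge, neither result has been established
when $q\neq1$ is a root of unity.

In this paper we prove both results for all $e\geq3$. Let $D(\la)$ be the
irreducible supermodule of highest weight $\la$. Theorem~\ref{main} states that
$D(\mu)$ lies in the socle of the restriction of $D(\la)$ exactly when $\mu$ is
obtained from $\la$ by removing a good node. It also states that the restriction
has a primitive vector of restricted weight $\mu$ exactly when $\mu$ is obtained
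by removing a normal node. The proof rests on removing the first row of $\la$.
We show that the crystal operators on irreducible supermodules are compatible
with this operation in two simple ways, and that only one crystal structure can
have these two properties.

The paper is arranged as follows. In \S2 we recall the basis of Du and Wan
\cite{DW} for homomorphisms between permutation supermodules, and the crystal
theorem of \cite{BK1,Ts}. In \S3 we factorise the basis. In \S4 we study the
universal supermodules generated by a primitive vector. Highest weights are
treated in \S5, and their behaviour under restriction in \S6. The branching
rule is proved in the last section.

\emph{Throughout}, $\F$ is an algebraically closed field of characteristic
different from $2$, and $q\in\F^\times$. Let $e$ be the least positive integer
with $1+q+\cdots+q^{e-1}=0$. We assume $3\leq e<\infty$. Thus $q=1$ is allowed
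in positive characteristic, while $q=-1$ is excluded, as it is in \cite{BK1,Ts}.
Put $h=e$ if $e$ is odd and $h=e/2$ if $e$ is even. Then $h\geq2$, and
$1+q^2+\cdots+q^{2m-2}=0$ if and only if $h\mid m$. Supermodules are finite
dimensional left supermodules. Homomorphisms are linear maps commuting with the
action, and they need not be even. Irreducible supermodules are considered up to
parity change.

\section{Hecke--Clifford superalgebras and permutation supermodules}

The Hecke--Clifford superalgebra $H_r$ has even generators $T_1,\dots,T_{r-1}$
and odd generators $c_1,\dots,c_r$. The $T_i$ satisfy the braid relations and
$(T_i-q)(T_i+1)=0$. The $c_j$ anticommute and satisfy $c_j^2=1$. The remaining
relations are
\begin{equation}\label{rel}
\begin{gathered}
T_ic_i=c_{i+1}T_i,\qquad T_ic_{i+1}=c_iT_i-(q-1)(c_i-c_{i+1}),\\
T_ic_j=c_jT_i\quad(j\neq i,i+1).
\end{gathered}
\end{equation}
Let $\sH_r$ and $\Cl_r$ be the subalgebras generated by the $T_i$ and by the
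$c_j$. Then $H_r=\sH_r\Cl_r=\Cl_r\sH_r$, and the products $T_wc^\al$
($w\in\fS_r$, $\al\in\{0,1\}^r$) form a basis. We write $H$ for $H_r$ when $r$
is clear. (In \cite{DW} one has $c_j^2=-1$. Rescaling by $\sqrt{-1}$ does not
affect the statements quoted below.)

Compositions may have zero parts, and we append zeros when convenient. Put
$\nu_{\leq s}=\nu_1+\cdots+\nu_s$. For compositions of $r$, write
$\mu\unlhd\nu$ if $\mu_{\leq s}\leq\nu_{\leq s}$ for all $s$, and $\mu\lhd\nu$
if also $\mu\neq\nu$. The $j$th \emph{block} of $\nu$ is the set of letters $k$
with $\nu_{\leq j-1}<k\leq\nu_{\leq j}$. Let $\ep_j$ be the $j$th unit vector,
and put $\bar\nu=(\nu_2,\nu_3,\dots)$. With $\fS_\nu$ the Young subgroup, set
\[
x_\nu=\sum_{w\in\fS_\nu}T_w,\qquad E(\mu,\nu)=x_\mu H\cap Hx_\nu .
\]
The map $f\mapsto f(x_\mu)$ identifies $\Hom_H(Hx_\mu,Hx_\nu)$ with
$E(\mu,\nu)$; see \cite[Lemmas 3.1, 3.2]{DW}. For $m\leq r$ we regard $H_m$,
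and hence $x_{(m)}$, as lying in $H_r$.

Put $\ga_m=c_1+qc_2+\cdots+q^{m-1}c_m$ and
$\ga_m^\flat=q^{m-1}c_1+\cdots+qc_{m-1}+c_m$. By \cite[Lemma 4.1]{DW},
\begin{equation}\label{gamma}
\ga_mx_{(m)}=x_{(m)}\ga_m^\flat .
\end{equation}
These elements also appear in \cite{Mo}. By shifting indices, we attach elements
$\ga$ and $\ga^\flat$ to any interval of letters.

The double cosets $\fS_\mu w\fS_\nu$ are indexed by the nonnegative integer
matrices $A=(a_{ij})$ with row sums $\mu$ and column sums $\nu$. Here $a_{ij}$
counts the letters in block $j$ of $\nu$ which $w$ sends to block $i$ of $\mu$.
Let $d_A$ and $w_A$ be the shortest and the longest element of the double coset.
For $w=d_A$, the letters counted by $a_{ij}$ form an interval, which we call the
$(i,j)$-interval.

\begin{prop}[{\cite[Proposition 5.2]{DW}}]\label{basis}
The space $E(\mu,\nu)$ has a basis
\[
T_{A,B}=x_\mu T_{d_A}\,c_B\sum_\sigma T_\sigma .
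\]
Here $A$ has row sums $\mu$ and column sums $\nu$, and $B$ is a set of positions
of nonzero entries of $A$. The element $c_B$ is the ordered product of the
$\ga^\flat$ attached to the $(i,j)$-intervals with $(i,j)\in B$. The sum runs
over the shortest right coset representatives of
$d_A^{-1}\fS_\mu d_A\cap\fS_\nu$ in $\fS_\nu$.
\end{prop}

We next recall the Jucys--Murphy elements. In $\sH_r$ let
\[
J_k=\sum_{i<k}q^{i-k}T_{(i,k)},\qquad
M_k=1+(q-1)J_k=q^{1-k}T_{k-1}\cdots T_1T_1\cdots T_{k-1},
\]
where $(i,k)$ is a transposition. Define
\begin{equation}\label{JM}
\begin{aligned}
X_k&=c_kM_k^{-1}c_kM_k, & Z_k&=X_k+X_k^{-1} &&(q\neq1),\\
L_k&=J_k-c_kJ_kc_k, & Z_k&=L_k^2 &&(q=1).
\end{aligned}
\end{equation}
From $M_{k+1}=q^{-1}T_kM_kT_k$ and \eqref{rel} we get $X_1=1$, $L_1=0$ and
\begin{equation}\label{rec}
\begin{aligned}
X_{k+1}&=q^{-1}\bigl(T_k+(q-1)c_kc_{k+1}\bigr)X_kT_k,\\
L_{k+1}&=T_kL_kT_k+(1+c_kc_{k+1})T_k .
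\end{aligned}
\end{equation}
So these are the Jucys--Murphy elements of \cite{JN,BK1,Ts}, where the quantum
parameter is a square root of our $q$. They commute with each other, and $X_k$,
$L_k$ commute with $c_j$ for $j\neq k$. Moreover $X_kc_k=c_kX_k^{-1}$ and
$L_kc_k=-c_kL_k$, and $Z_1+\cdots+Z_r$ is central in $H_r$.

Let $\ell=\lfloor(e-1)/2\rfloor$ and $I=\{0,\dots,\ell\}$. The \emph{residue}
$\res t$ of $t\in\Z$ is the unique $i\in I$ with $t\equiv i+1$ or
$t\equiv-i\pmod e$. Note that $\res t=\res(t+1)$ if and only if $h\mid t$. A
node of a Young diagram in column $t$ has residue $\res t$. Put
\[
z(t)=\frac{2(q^t+q^{1-t})}{q+1}\quad(q\neq1),\qquad z(t)=t(t-1)\quad(q=1).
\]
Then $z(t)=z(t')$ if and only if $\res t=\res t'$. We write $z_i=z(i+1)$.

Let $\mathfrak g$ be the affine Lie algebra of type $A^{(2)}_{2\ell}$ for odd
$e$, and of type $D^{(2)}_{\ell+1}$ for even $e$, where $D_2^{(2)}=A_1^{(1)}$.
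Its Cartan integers $\langle\al_i^\vee,\al_{i\pm1}\rangle$ equal $-1$, with the
following exceptions. We have $\langle\al_0^\vee,\al_1\rangle=-2$. For odd $e$
we have $\langle\al_{\ell-1}^\vee,\al_\ell\rangle=-2$, and for even $e$ we have
$\langle\al_\ell^\vee,\al_{\ell-1}\rangle=-2$. For $e=3$ the first two are
replaced by $\langle\al_0^\vee,\al_1\rangle=-4$.

For an $H_r$-supermodule $D$, let $\Res D$ be its restriction to $H_{r-1}$, and
let $\Res_iD\subseteq\Res D$ be the generalised $z_i$-eigenspace of $Z_r$. The
following is the level one case of \cite[\S\S4--6 and Theorem 8.11]{BK1} for odd
$e$, and of the corresponding results of \cite{Ts} (see Theorem 1.1 there) for
even $e$.

\begin{thm}\label{crystal}
Let $D$ be an irreducible $H_r$-supermodule.
\begin{enumerate}
\item We have $\Res D=\bigoplus_{i\in I}\Res_iD$. If $\Res_iD\neq0$, all its
irreducible subsupermodules are isomorphic to a single supermodule $\te_iD$.
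Otherwise put $\te_iD=0$.
\item Put $\wt D=\Lambda_0-\al_{i_1}-\cdots-\al_{i_r}$, where
$(z_{i_1},\dots,z_{i_r})$ is any joint eigenvalue of $(Z_1,\dots,Z_r)$ on $D$.
With $\wt$ and the $\te_i$, the irreducible supermodules of all the $H_r$ form a
crystal isomorphic to the crystal $B(\Lambda_0)$ of the basic
$\mathfrak g$-module.
\end{enumerate}
\end{thm}

\section{A factorisation of the basis}

Let $E_\rho(\mu,\nu)\subseteq E(\mu,\nu)$ be the span of the homomorphisms which
factor through $Hx_\rho$. It is spanned by the elements $y'x_\rho y$ with
$y'x_\rho\in E(\mu,\rho)$ and $x_\rho y\in E(\rho,\nu)$. In particular, it lies
both in $Hx_\rho H$ and in $HE(\rho,\nu)$.

For a matrix $A$ with row sums $\mu$ and column sums $\nu$, define
$\rho=\rho(A)$ by $\rho_k=\sum_{\min(i,j)=k}a_{ij}$. Then
\begin{equation}\label{rho}
\rho_{\leq s}=\nu_{\leq s}+\sum_{i\leq s<j}a_{ij}
=\mu_{\leq s}+\sum_{j\leq s<i}a_{ij}.
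\end{equation}
The next lemma is a super version of Green's factorisation into codeterminants
\cite{Gr}; compare the cellular structure in \cite{Mo}.

\begin{lem}\label{factor}
Each $T_{A,B}$ lies in the sum of $E_{\rho(A)}(\mu,\nu)$ and the span of the
$T_{A',B'}$ for which $w_{A'}$ is shorter than $w_A$.
\end{lem}

\begin{proof}
Filter $H$ by the length of $w$ in $T_wc^\al$. In the associated graded algebra
we have $T_wc_k=c_{w(k)}T_w$, and $T_wT_{w'}=T_{ww'}$ when the lengths add.

Put $w=w_A$. For a letter $k$, let $\col k$ be the index of the block of $\nu$
containing $k$, and $\row k$ the index of the block of $\mu$ containing $w(k)$.
Let $C_{ij}=\{k\mid\row k=i,\ \col k=j\}$. The leading term of $T_{A,B}$ is
$T_w\prod_{(i,j)\in B}g_{ij}$, where $g_{ij}$ is a linear combination of the
$c_k$ with support exactly $C_{ij}$. Ordered square-free monomials in linearly
independent vectors are linearly independent in a Clifford algebra. Hence the
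leading terms of all the basis elements are linearly independent. It therefore
suffices to find elements of $E_\rho(\mu,\nu)$, one for each $B$, with linearly
independent leading terms in $T_w\Cl_r$.

Let $A^+$ be the upper triangular matrix which agrees with $A$ above the
diagonal and has column sums $\nu$. Let $A^-$ be the lower triangular matrix
which agrees with $A$ below the diagonal and has row sums $\mu$. The row sums of
$A^+$ and the column sums of $A^-$ both equal $\rho$.

Put $\md k=\min(\row k,\col k)$. Let $u$ be the permutation which sends
$\{k\mid\md k=p\}$ increasingly onto block $p$ of $\rho$, for every $p$. Let
$w_\rho$ be the longest element of $\fS_\rho$. We claim that
\begin{equation}\label{lengths}
w_{A^+}=w_\rho u,\qquad w=w_{A^-}u,
\end{equation}
and that the lengths add in the second product.

Recall that the longest element of a double coset is characterised by two
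properties: it decreases on each block of its domain, and its inverse decreases
on each block of its range. Hence $\row$, and with it $\md$, weakly decreases on
each block of $\nu$. This gives the first equality.

Let $k<k'$. Then $w(k)>w(k')$ whenever $\row k\geq\row k'$. We apply this to
the following cases.
\begin{itemize}
\item If $\md k>\md k'$, then $\col k'\geq\col k>\md k'$, so
$\row k'=\md k'<\row k$. Thus every inversion of $u$ is an inversion of $w$, and
the lengths of $wu^{-1}$ and $u$ add.
\item If $\md k=\md k'$, then either $\col k=\col k'$ or
$\row k'=\md k'\leq\row k$. In both cases $w(k)>w(k')$. Thus $wu^{-1}$ decreases
on each block of $\rho$.
\item If $\row k=\row k'$, then $\md k\leq\md k'$, so $u(k)<u(k')$ while
$w(k)>w(k')$. Thus $uw^{-1}$ decreases on each block of $\mu$.
\end{itemize}
The matrix of $wu^{-1}$ is $A^-$, so the claim follows.

Given $B$, let $B^-$ be its part below the diagonal and $B^+$ the rest. Write
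$T_{A^+,B^+}=x_\rho y$ as in Proposition~\ref{basis}. Then
$T_{A^-,B^-}\,y\in E_\rho(\mu,\nu)$. By \eqref{lengths}, its leading term is
$T_w\prod_{(i,j)\in B}g'_{ij}$, with the product in a fixed order. Here
$g'_{ij}$ is a linear combination of the $c_k$ which does not depend on $B$. Its
support is $C_{ij}$ if $i\neq j$, and $\bigcup_{p\geq j}C_{pj}$ if $i=j$. The
$g'_{ij}$ with $a_{ij}\neq0$ are therefore linearly independent, and so are
these leading terms.
\end{proof}

By induction on the length of $w_A$, and by \eqref{rho}, we obtain the
following.

\begin{cor}\label{span}
The space $E(\mu,\nu)$ is spanned by each of the following families:
\begin{enumerate}
\item the $T_{A,B}$ with $A$ lower triangular, and the $E_\rho(\mu,\nu)$ with
$\rho\rhd\nu$;
\item the $T_{A,B}$ with $A$ upper triangular, and the $E_\rho(\mu,\nu)$ with
$\rho\rhd\mu$;
\item when $\mu_1=\nu_1=m$, the $T_{A,B}$ with $a_{11}=m$, and the
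$E_\rho(\mu,\nu)$ with $\rho_1>m$.
\end{enumerate}
\end{cor}

\section{The supermodules $C(\nu)$}

For a composition $\nu$ of $r$, define
\[
C(\nu)=Hx_\nu\Big/\sum_{\rho\rhd\nu}HE(\rho,\nu),
\]
and let $v_\nu$ be the image of $x_\nu$. This supermodule plays the role of a
Specht module. The images of $v_\nu$ under nonzero homomorphisms are called
\emph{primitive vectors of weight $\nu$}. A lower triangular matrix with row
sums $\mu$ and column sums $\nu$ exists only if $\mu\unlhd\nu$. Thus
Corollary~\ref{span}(1) gives
\begin{equation}\label{weights}
x_\mu C(\nu)=0\quad\text{unless }\mu\unlhd\nu .
\end{equation}

Put $b_t=1+T_{t-1}+T_{t-2}T_{t-1}+\cdots+T_1\cdots T_{t-1}$, so that
$x_{(t)}=b_tx_{(t-1)}$. We have
\begin{equation}\label{b}
J_tx_{(t-1)}=q^{-1}(b_t-1)x_{(t-1)},\qquad b_tc_tx_{(t)}=\ga_tx_{(t)}.
\end{equation}
The first formula follows from $T_{(i,t)}=T_i\cdots T_{t-1}\cdots T_i$. The
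second follows by induction from $b_t=1+b_{t-1}T_{t-1}$ and
$T_{t-1}c_tx_{(t)}=(c_{t-1}+(q-1)c_t)x_{(t)}$.

A partition is \emph{$h$-strict} if each repeated part is divisible by $h$.

\begin{lem}\label{strict}
If $C(\nu)\neq0$, then $\nu$ is an $h$-strict partition.
\end{lem}

\begin{proof}
If $\rho'$ is obtained from $\rho$ by exchanging two adjacent parts, then
$T_dx_\rho=x_{\rho'}T_d$, where $d$ exchanges the two blocks. Hence
$E(\rho,\nu)$ maps to zero in $C(\nu)$ whenever $\rho'\rhd\nu$. Taking
$\rho=\nu$ shows that $\nu$ is a partition.

Suppose that $\nu_j=\nu_{j+1}=m>0$. Shift indices so that the two blocks consist
of the letters $1,\dots,2m$. Put $v=v_\nu$, $b=b_m$ and
\[
b'=1+T_{m+1}+T_{m+2}T_{m+1}+\cdots+T_{2m-1}\cdots T_{m+1}.
\]
The elements $(1+bT_m)x_\nu$ and $(1+b'T_m)c_mx_\nu$ lie in $E(\rho,\nu)$, where
$\rho$ is obtained from $\nu$ by replacing $(m,m)$ with $(m+1,m-1)$ and
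$(m-1,m+1)$ respectively. So both vanish in $C(\nu)$. Since $b$ commutes with
$b'$ and $c_{m+1}$,
\begin{align*}
0&=b'c_{m+1}(1+bT_m)v=b'c_{m+1}v+bb'T_mc_mv,\\
0&=b(1+b'T_m)c_mv=bc_mv+bb'T_mc_mv .
\end{align*}
Let $\ga,\ga'$ be the elements $\ga$ attached to the two blocks. We have
$bc_mv=\ga v$ by \eqref{b}, and $b'c_{m+1}v=\ga'v$ by \eqref{rel}. Therefore
$(\ga-\ga')v=0$. Since $(\ga-\ga')^2=2(1+q^2+\cdots+q^{2m-2})$, we get
$h\mid m$.
\end{proof}

The next lemma is the analogue of Murphy's computation of residues \cite{Mu}.

\begin{lem}\label{content}
If $k$ is the $t$th letter of its block of $\nu$, then $Z_kv_\nu=z(t)v_\nu$.
Hence $Z_1+\cdots+Z_r$ acts on $C(\nu)$ as the scalar
$\sum_j\sum_{t=1}^{\nu_j}z(t)$.
\end{lem}

\begin{proof}
First let $k$ be the first letter of block $j$. Let $v$ be either $v_\nu$ or
$c_kv_\nu$. For $0\leq p<j$ put
\[
J^{(p)}=\sum_{\nu_{\leq p}<i<k}q^{i-k}T_{(i,k)},
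\]
so that $J^{(0)}=J_k$ and $J^{(j-1)}=0$. Fix $p\geq1$ and put $g=\nu_{\leq p}$,
$U=T_{g+1}\cdots T_{k-1}$ and $U'=T_{k-1}\cdots T_{g+1}$. Let $J$ and $b$ be the
elements $J_{\nu_p+1}$ and $b_{\nu_p+1}$, shifted to the letters of block $p$
together with $g+1$. Then
\[
J^{(p-1)}-J^{(p)}=q^{g+1-k}U'JU,\qquad 1+(q-1)J^{(p)}=q^{g+1-k}U'U .
\]
The vector $bUv$ is the image of an element of $E(\rho,\nu)$, where
$\rho=(\nu_1,\dots,\nu_{p-1},\nu_p+1,1,\dots,1)$. Since $\rho\unlhd\nu$ fails,
this vector is zero by Corollary~\ref{span}(1). Hence $JUv=-q^{-1}Uv$ by
\eqref{b}, and so
\[
J^{(p-1)}v=q^{-1}(J^{(p)}-1)v .
\]
It follows that $J_k$ acts on $v_\nu$ and on $c_kv_\nu$ by the same scalar. By
\eqref{JM}, we have $X_kv_\nu=v_\nu$, or $L_kv_\nu=0$ if $q=1$.

The same equation holds on the space obtained from $v_\nu$ by applying the
Clifford algebra on the letters of block $j$. This space is stable under the
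$T_i$ of that block. By \eqref{rec}, it now suffices to prove $Z_tx=z(t)x$ for
$x=x_{(t)}$.

Put $c=c_t$, $\delta=\ga_{t-1}$ and $a=q^{t-1}$, so that $\ga_t=\delta+ac$ and
$(c\delta)^2=-\delta^2$. Let $q\neq1$. By \eqref{gamma} and \eqref{b},
\[
M_tx=ax,\qquad M_t\ga_tx=a\ga_tx,\qquad M_tcx=q^{-1}(c+(q-1)\ga_t)x .
\]
Hence $M_t^{-1}cx=(qc-(q-1)a^{-1}\ga_t)x$, and $X_tx=(a-(q-1)c\delta)x$. Apply
$X_t^{-1}$ to this equation and use $X_t^{-1}c\delta=c\delta X_t$. This gives
\[
X_t^{-1}x=\bigl(a^{-1}(1+(q-1)^2\delta^2)+(q-1)c\delta\bigr)x .
\]
Since $\delta^2=(a^2-1)/(q^2-1)$, the two expressions add up to $z(t)x$.

If $q=1$, then \eqref{b} gives $L_tx=(t-1-c\delta)x$. As $L_t$ anticommutes with
$c\delta$, we get $L_t^2x=((t-1)^2+\delta^2)x=t(t-1)x$.
\end{proof}

\section{Highest weights of irreducible supermodules}

The classification in this section is that of \cite{BK2,Mo}. We give proofs
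because the intermediate statements are needed in \S6.

Let $D$ be an irreducible $H$-supermodule. Choose $\nu$ maximal in the dominance
order with $x_\nu D\neq0$, and a homogeneous $u\in D$ with $x_\nu u\neq0$. The
map $y\mapsto yu$ induces a surjection $C(\nu)\to D$. By \eqref{weights},
$x_\mu D=0$ unless $\mu\unlhd\nu$. Thus $\nu$ is unique, and we call it the
\emph{highest weight} of $D$. It is an $h$-strict partition by
Lemma~\ref{strict}. We say that $\nu$ \emph{occurs} if it is the highest weight
of some irreducible supermodule.

\begin{rem}
Let $n\geq r$, and let $\mathcal Q=\End_H(\bigoplus_\mu x_\mu H)$ be the queer
$q$-Schur superalgebra of \cite{DW}, where $\mu$ has $n$ parts. Let $L$ be the
irreducible $\mathcal Q$-supermodule whose $(1^r)$-weight space is $D$. The
$\mu$-weight space of $L$ is the image of $D$ under the map $H\to x_\mu H$, and
it embeds in $D$ under the inclusion $x_\mu H\to H$. So it is isomorphic to
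$x_\mu D$, and $\nu$ is the highest weight of $L$ in the usual sense.
\end{rem}

\begin{lem}\label{idem}
Suppose that $\nu$ occurs.
\begin{enumerate}
\item We have $x_\nu\in x_\nu Hx_\nu+\sum_{\rho\rhd\nu}E_\rho(\nu,\nu)$. In
particular, $v_\nu\in x_\nu C(\nu)$.
\item There is only one irreducible supermodule $D(\nu)$ of highest weight
$\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $x=x_\nu$. In the superalgebra $\mathcal E=\End_H(Hx)=E(\nu,\nu)$, consider
the ideal $\mathcal I=\sum_{\rho\rhd\nu}E_\rho(\nu,\nu)$. A lower triangular
matrix whose row and column sums both equal $\nu$ is diagonal. By
Corollary~\ref{span}(1), $\mathcal E/\mathcal I$ is therefore generated by the
right multiplications by the elements $\ga^\flat$ of the blocks of $\nu$. So it
is a quotient of a possibly degenerate Clifford superalgebra. Such a
superalgebra is simple modulo a nilpotent ideal. Hence every proper graded ideal
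of $\mathcal E/\mathcal I$ is nilpotent.

Let $D$ have highest weight $\nu$, and let $\mathfrak a$ be a graded ideal of
$H$ with $\mathfrak aD\neq0$. Then $x\mathfrak ax$ is a graded ideal of
$\mathcal E$, and its $k$th power corresponds to the subspace
$x(\mathfrak ax)^k$ of $H$. This subspace does not kill $D$, because
$\mathfrak axD=D$. On the other hand $\mathcal I$ kills $D$. It follows that
$x\in x\mathfrak ax+\mathcal I$.

Taking $\mathfrak a=H$ gives (1). If a second irreducible supermodule $D'$ had
highest weight $\nu$, we could take for $\mathfrak a$ its annihilator. This would
give $xD'=0$, which proves (2).
\end{proof}

Given $m\leq r$, let $H'\cong H_{r-m}$ be the subalgebra on the letters
$m+1,\dots,r$. Write $x'_\al$ and $E'(\al,\beta)$ for the corresponding objects
in $H'$. A matrix as in Corollary~\ref{span}(3) is block diagonal. So that
corollary and \eqref{gamma} give
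\begin{equation}\label{twoblock}
E((m,\al),(m,\beta))\subseteq
(\F+\F\ga_m)E'(\al,\beta)x_{(m)}+Hx_{(m+1)}H .
\end{equation}
The last summand is omitted if $m=r$. The next lemma is an analogue of Smith's
theorem on Levi subgroups \cite{Sm}.

\begin{lem}\label{row}
If $\la$ occurs and $m=\la_1$, then $\bar\la$ occurs, and the $H'$-supermodule
$x_{(m)}D(\la)$ is a nonzero direct sum of copies of $D(\bar\la)$.
\end{lem}

\begin{proof}
Put $x=x_{(m)}$ and $D=D(\la)$. Then $xD\neq0$ and $x_{(m+1)}D=0$. Choose an
irreducible $H'$-subsupermodule $D'$ of $xD$, and a nonzero homogeneous vector
$xu\in D'$. By \eqref{twoblock} with $\al=\beta=(1^{r-m})$,
\[
xD=xHxu\subseteq D'+\ga_mD' .
\]
The reverse inclusion follows from \eqref{gamma}. Since $\ga_m$ supercommutes
with $H'$, the supermodule $\ga_mD'$ is zero or a copy of $D'$. Finally,
$x'_\al xD=x_{(m,\al)}D$ shows that $D'$ has highest weight $\bar\la$.
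\end{proof}

\begin{lem}\label{long}
If $\la$ occurs and $m\geq e$, then $\nu=\la+m\ep_1$ does not occur.
\end{lem}

\begin{proof}
We first show that $x=x_{(m)}$ generates a nilpotent ideal of $H_m$. We have
$xH_mx=x\Cl_mx$, and $x^2=0$ because $m\geq e$. Let $u,u'$ be Clifford monomials
which do not involve $c_k$ or $c_{k+1}$. Then \eqref{rel} gives
\[
xuc_{k+1}u'x=xuc_ku'x,\qquad (q+1)\,xuc_kc_{k+1}u'x=(q-1)\,xuu'x .
\]
Since $q\neq-1$, induction on the degree shows that $xax=0$ for every even
$a\in H_m$. If $a,a'$ are homogeneous, then one of $a$, $a'$, $axa'$ is even.
Hence $xaxa'x=0$.

Now suppose that $\nu$ occurs, and let $r=|\nu|$. By Lemma~\ref{idem}(1), the
identity of $Hx_\nu$ is a sum of maps which factor through $H$ or through some
$Hx_\rho$ with $\rho\rhd\nu$. Restrict to the subalgebra $P=H_m\otimes H'$, over
which $H$ is free. We have
$H=P\otimes_{\sH_m\otimes\sH_{r-m}}\sH_r$. So the Mackey formula for Hecke
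algebras \cite{DJ} gives
\[
Hx_\rho\cong\bigoplus_{\al+\beta=\rho,\ |\al|=m}Px_\al x'_\beta .
\]
If $\rho\rhd\nu$, then every $\beta$ here satisfies $\beta\rhd\la$, since
$\beta_{\leq s}\geq\rho_{\leq s}-m$. For $\rho=\nu$, one of the summands is
$Py$, where $y=xx'_\la$.

Thus the identity of $Py$ is a sum of maps which factor through $P$ or through
some $Px_\al x'_\beta$ with $\beta\rhd\la$. Evaluating at $y$ gives
\[
y\in yPy+\sum_{\beta\rhd\la}Px'_\beta P .
\]
Consider the outer tensor product of the regular $H_m$-supermodule and $D(\la)$.
The $x'_\beta$ with $\beta\rhd\la$ act on it as zero, and $y$ does not. So
$y=yay$ on this supermodule for some $a\in P$. This is impossible, because $y$
lies in the nilpotent ideal $PxP$.
\end{proof}

Let $\RP$ be the set of \emph{restricted} partitions, that is, the partitions
$\la$ such that, for all $j\geq1$,
\begin{equation}\label{restricted}
\begin{cases}
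0\leq\la_j-\la_{j+1}<e&\text{if }h\mid\la_{j+1},\\
0<\la_j-\la_{j+1}\leq e&\text{if }h\nmid\la_{j+1}.
\end{cases}
\end{equation}
Let $\RP(r)$ be the set of those of size $r$.

\begin{prop}\label{classify}
The $D(\la)$ with $\la\in\RP(r)$ form a complete set of nonisomorphic
irreducible $H_r$-supermodules.
\end{prop}

\begin{proof}
We use induction on $r$. Let $\nu$ occur and have size $r>0$. Then $\nu$ is
$h$-strict, and $\bar\nu\in\RP$ by Lemma~\ref{row} and induction. If
$\nu\notin\RP$, then $\nu=\la+m\ep_1$ with $\la\in\RP$ and $m$ a positive
multiple of $e$. By induction $\la$ occurs, contrary to Lemma~\ref{long}. Hence
the highest weight gives an injection from the irreducible supermodules to
$\RP(r)$.

It remains to count. Every $h$-strict partition is uniquely $\la+e\pi$, with
$\la\in\RP$ and $\pi$ a partition. Therefore
\[
\sum_r|\RP(r)|\,t^r=\prod_{k\geq1}\frac{(1+t^k)(1-t^{ek})}{1-t^{2hk}}
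=\prod_{k\text{ odd},\ e\nmid k}\frac1{1-t^k}.
\]
This is the principally specialised character of the basic $\mathfrak g$-module
\cite[Chapter 14]{Kac}. By Theorem~\ref{crystal}(2), the injection is a
bijection.
\end{proof}

For $\la\in\RP$ put $\wt\la=\Lambda_0-\sum_j\sum_{t=1}^{\la_j}\al_{\res t}$. By
Lemma~\ref{content}, we have $\wt D(\la)=\wt\la$.

\section{Primitive vectors in restrictions}

In this section we fix $\la\in\RP(r)$, with $r\geq1$, and put $D=D(\la)$.

\begin{prop}\label{onenode}
Let $\mu\in\RP(r-1)$. If $\Hom_{H_{r-1}}(C(\mu),\Res D)\neq0$, then
$\mu=\la-\ep_j$ for some $j$.
\end{prop}

\begin{proof}
Let $N$ be the image of a nonzero homogeneous homomorphism. By
Lemma~\ref{idem}(1), we have $N=H_{r-1}x_\mu N$.

Let $\la$ have $n$ nonzero parts. For $1\leq j\leq n$ put
\[
U_j=T_{\la_{\leq j}}T_{\la_{\leq j}+1}\cdots T_{r-1},\qquad
R_j=\sum_{p\geq j}x_\la U_p\sH_{r-1}\Cl_r ,
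\]
and put $R_{n+1}=0$. Here $\sH_{r-1}\Cl_r=H_{r-1}+c_rH_{r-1}$ is a subalgebra of
$H$. The $U_j$ correspond to the shortest representatives of the double cosets
in $\fS_\la\backslash\fS_r/\fS_{r-1}$. Hence
\begin{equation}\label{R}
x_\la T_w\sH_{r-1}\Cl_r\subseteq R_p
\quad\text{if $w(r)$ lies in block $p$ of $\la$}.
\end{equation}
In particular $R_1=x_\la H$, and $R_1N=x_\la D\neq0$.

Choose $j$ maximal with $R_jN\neq0$, and put $\kappa=\la-\ep_j$. Then
$x_\la U_jc_r^\eta N\neq0$ for some $\eta\in\{0,1\}$. The braid relations give
$x_\la U_j\in Hx_\kappa$, and $c_r$ commutes with $x_\kappa$. So
$x_\kappa N\neq0$, and $\kappa\unlhd\mu$ by \eqref{weights}. In particular $\mu$
has at most $n$ nonzero parts.

Suppose that $\kappa\neq\mu$, and choose $s<n$ with
$\mu_{\leq s}>\kappa_{\leq s}$. Put $\mu^+=(\mu_1,\dots,\mu_n,1)$. Let $A$ be an
upper triangular matrix with row sums $\la$ and column sums $\mu^+$. By
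\eqref{rho},
\[
\la_{\leq s}=\mu_{\leq s}+\sum_{p\leq s<k}a_{pk}.
\]
This forces $s\geq j$ and $a_{pk}=0$ for $p\leq s<k$. So the nonzero entry in
the last column of $A$ lies in a row $p>j$. By \eqref{R}, every $T_{A,B}$ lies
in $R_{j+1}$, and therefore kills $N$.

The spaces $E_\rho(\la,\mu^+)$ with $\rho\rhd\la$ kill all of $D$. Hence
$E(\la,\mu^+)N=0$ by Corollary~\ref{span}(2). But
$x_\la Hx_\mu\subseteq E(\la,\mu^+)$, and $x_\la Hx_\mu N=x_\la HN\neq0$. This
contradiction shows that $\mu=\kappa$.
\end{proof}

By Lemma~\ref{content}, applied to $C(\la)$ and to $C(\la-\ep_j)$, the element
$Z_r$ acts as $z(\la_j)$ on the image of any homomorphism
$C(\la-\ep_j)\to\Res D$. Thus
\begin{equation}\label{residue}
\text{such an image lies in }\Res_iD,\text{ where }i=\res\la_j .
\end{equation}

\begin{lem}\label{transfer}
Let $\mu$ be a partition of $r-1$ with $\mu_1=\la_1$ and $\bar\mu\in\RP$. If
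$\Hom(C(\bar\mu),\Res D(\bar\la))\neq0$, then $\Hom(C(\mu),\Res D)\neq0$. The
converse holds when $\mu\in\RP$.
\end{lem}

\begin{proof}
Put $m=\la_1$ and $x=x_{(m)}$. By Lemma~\ref{row}, we may replace $D(\bar\la)$
by the $H'$-supermodule $xD$.

Let $f\colon C(\bar\mu)\to xD$ be nonzero. By Lemma~\ref{idem}(1), we have
$f(v_{\bar\mu})\in x'_{\bar\mu}xD$. Write $f(v_{\bar\mu})=x_\mu u$. We claim
that $E(\rho,\mu)u=0$ for all $\rho\rhd\mu$. If $\rho_1>m$, this follows from
$x_{(m+1)}D=0$. If $\rho_1=m$, then $\bar\rho\rhd\bar\mu$, so
$E'(\bar\rho,\bar\mu)xu=0$ because $f$ is defined on $C(\bar\mu)$. The claim now
follows from \eqref{twoblock} in $H_{r-1}$. Hence $v_\mu\mapsto x_\mu u$ defines
a nonzero homomorphism $C(\mu)\to\Res D$.

Conversely, let $\mu\in\RP$, and let $f\colon C(\mu)\to\Res D$ be nonzero. Then
$f(v_\mu)\in x_\mu D\subseteq xD$ by Lemma~\ref{idem}(1). Also
$E'(\al,\bar\mu)x\subseteq E((m,\al),\mu)$ for every $\al$. So
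$v_{\bar\mu}\mapsto f(v_\mu)$ defines a nonzero homomorphism
$C(\bar\mu)\to xD$.
\end{proof}

We use Proposition~\ref{classify} to regard $\te_i$ as a map
$\RP\to\RP\cup\{0\}$, so that $\te_iD(\la)=D(\te_i\la)$. The symbol $0$ is
distinct from the empty partition.

\begin{cor}\label{axioms}
Let $i\in I$.
\begin{enumerate}
\item If $\te_i\la=\mu\neq0$, then $\mu$ is obtained from $\la$ by removing a
node of residue $i$. Moreover $\bar\mu=\bar\la$ or $\bar\mu=\te_i\bar\la$.
\item If $\te_i\bar\la\neq0$, then $\te_i\la\neq0$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The supermodule $D(\mu)$ is a quotient of $C(\mu)$ and embeds in $\Res_iD$.
By Proposition~\ref{onenode} and \eqref{residue}, we have $\mu=\la-\ep_j$ with
$\res\la_j=i$. If $j=1$, then $\bar\mu=\bar\la$. If $j>1$, apply $x_{(\la_1)}$
to the embedding. By Lemma~\ref{row}, $D(\bar\mu)$ embeds in $\Res D(\bar\la)$.
It lies in $\Res_iD(\bar\la)$ by \eqref{residue}, so $\bar\mu=\te_i\bar\la$.

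(2) Put $\mu=(\la_1,\te_i\bar\la)$. By (1) for $\bar\la$, this partition is
obtained from $\la$ by removing a node of residue $i$. Now
Lemma~\ref{transfer} and \eqref{residue} give $\Res_iD\neq0$.
\end{proof}

\section{The branching rule}

Fix $i\in I$. For $m\in\Z$ define a word $w(m)=-^a+^b$ in the signs $-$ and $+$.
Here $a$ is the length of the initial run of integers of residue $i$ in
$m,m-1,\dots$, and $b$ is the length of the initial run of integers of residue
$i$ in $m+1,m+2,\dots$. Thus $a+b\leq2$, and $w(m)$ depends only on $m$ modulo
$e$. The \emph{$i$-signature} of $\la\in\RP$ is the word
\[
+^{\delta_{i0}}\,w(\la_n)\cdots w(\la_2)\,w(\la_1),\qquad n\gg0 .
\]
Delete adjacent pairs $+-$ repeatedly, until a word $-\cdots-+\cdots+$ remains.
The surviving signs, and the rows to which they belong, do not depend on $n$.

Suppose that the last node of row $j$ has residue $i$. This node is
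\emph{normal} if the last $-$ of $w(\la_j)$ survives. It is \emph{good} if that
sign is the rightmost surviving $-$. Let $e'_i\la$ be obtained from $\la$ by
removing its good node of residue $i$, and put $e'_i\la=0$ if no $-$ survives.
Whether a $-$ survives depends only on the signs to its left. Hence
\begin{equation}\label{normalrows}
\text{the normal nodes of $\la$ below the first row are those of $\bar\la$.}
\end{equation}

\begin{rem}
This is the signature of the path model \cite{KMN}. In \cite{BK1,Kang,KS} one
records only the nodes which can be added or removed among $h$-strict
partitions. The other signs in our word occur in adjacent pairs $+-$, so the
normal and good nodes are the same. For $e\neq4$ the next lemma is contained in
Kang's Young wall construction \cite{Kang}. We include a proof which covers all
$e$.
\end{rem}

\begin{lem}\label{comb}
Let $\la\in\RP$, and let $\varepsilon(\la)$ and $\varphi(\la)$ be the numbers of
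surviving signs $-$ and $+$. Then
$\varphi(\la)-\varepsilon(\la)=\langle\al_i^\vee,\wt\la\rangle$. The map $e'_i$
is a bijection from $\{\la\in\RP\mid\varepsilon(\la)>0\}$ onto
$\{\mu\in\RP\mid\varphi(\mu)>0\}$, and it lowers $\varepsilon$ by one.
\end{lem}

\begin{proof}
The number of signs $+$ minus the number of signs $-$ in $w(m)$ is $0$ for
$m=0$. By the Cartan integers listed in \S2, it decreases by
$\langle\al_i^\vee,\al_{\res m}\rangle$ on passing from $m-1$ to $m$. This gives
the first assertion.

By \eqref{restricted}, reduction of the parts modulo $e$ is a bijection from
$\RP$ onto the set of eventually zero sequences in $\Z/e\Z$. On such sequences,
consider two operations: add $1$ at the leftmost surviving $+$, and subtract $1$
at the rightmost surviving $-$. Each reverses that sign and changes no other, so
the two operations are mutually inverse. It remains to prove the following: if
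$\mu\in\RP$ has its leftmost surviving $+$ in row $j$, then $\mu+\ep_j\in\RP$.
Put $m=\mu_j$.

Condition \eqref{restricted} for rows $j$ and $j+1$ can fail only in two cases:
$\mu_{j+1}=m-e$ with $h\nmid m$, or $\mu_{j+1}=m+1-e$ with $h\mid m+1$. In both
cases $w(\mu_{j+1})$ ends with $+$, and $w(m)$ contains no $-$. That $+$ would
then survive as well, contrary to the choice of $j$.

The condition for rows $j-1$ and $j$ can fail only in two cases:
$\mu_{j-1}=m$ with $h\mid m$, or $\mu_{j-1}=m+1$ with $h\nmid m+1$. In both
cases $w(m)$ contains just one $+$, and $w(\mu_{j-1})$ begins with $-$. So that
$+$ would not survive, which is again a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $\la\in\RP(r)$ and $\mu\in\RP(r-1)$.
\begin{enumerate}
\item For every $i\in I$ we have $\te_iD(\la)\cong D(e'_i\la)$, where $D(0)=0$.
Thus the labelling by highest weights agrees with the labelling by the crystal.
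In particular, $D(\mu)$ embeds in $\Res D(\la)$ if and only if $\mu$ is obtained
from $\la$ by removing a good node.
\item We have $\Hom_{H_{r-1}}(C(\mu),\Res D(\la))\neq0$ if and only if $\mu$ is
obtained from $\la$ by removing a normal node. In that case $D(\mu)$ is a
composition factor of $\Res D(\la)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Fix $i$, and let $\theta$ be either $\te_i$ or $e'_i$. Put
$\varepsilon(\kappa)=\max\{k\mid\theta^k\kappa\neq0\}$. Both maps have the
following properties.
\begin{enumerate}
\item[(a)] $\theta$ is a bijection from $\{\nu\in\RP(r)\mid\theta\nu\neq0\}$
onto
\[
Y=\{\kappa\in\RP(r-1)\mid
\varepsilon(\kappa)+\langle\al_i^\vee,\wt\kappa\rangle>0\}.
\]
\item[(b)] If $\theta\nu=\kappa\neq0$, then $\bar\kappa=\bar\nu$ or
$\bar\kappa=\theta\bar\nu$.
\item[(c)] If $\theta\bar\nu\neq0$, then $\theta\nu\neq0$.
\end{enumerate}
For $\te_i$ these follow from Theorem~\ref{crystal}(2), the equality
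$\wt D(\kappa)=\wt\kappa$, and Corollary~\ref{axioms}. For $e'_i$ they follow
from Lemma~\ref{comb} and \eqref{normalrows}.

We show by induction on $r$ that (a)--(c) determine $\theta$ on $\RP(r)$. Both
maps send the empty partition to $0$. Assume that they agree on partitions of
size less than $r$. Then the set $Y$ is the same for both. For $\nu$ of size $r$
or $r-1$, the data
\[
a(\nu)=\varepsilon(\bar\nu),\qquad\pi(\nu)=\theta^{a(\nu)}\bar\nu
\]
are also the same for both.

Fix a partition $\pi$. Let $X_\pi\subseteq\RP(r)$ and $Y_\pi\subseteq Y$ be the
subsets defined by $\pi(\nu)=\pi$. The pair $(a(\nu),\pi(\nu))$ determines
$\bar\nu$, since $\theta$ is injective where it is nonzero. The size of $\nu$
then determines $\nu$. Hence $a$ totally orders each of $X_\pi$ and $Y_\pi$.

By (a) and (b), $\theta$ maps $X_\pi^+=\{\nu\in X_\pi\mid\theta\nu\neq0\}$
bijectively onto $Y_\pi$. By (c), either $X_\pi^+=X_\pi$, or $X_\pi^+$ is
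obtained from $X_\pi$ by deleting the element with $a=0$. The cardinality of
$Y_\pi$ decides between the two, so $X_\pi^+$ is the same for both maps.
Finally, (b) gives $a(\theta\nu)\in\{a(\nu),a(\nu)-1\}$. So $\theta$ weakly
preserves the order, and it is the unique increasing bijection
$X_\pi^+\to Y_\pi$. This proves $\te_i=e'_i$. The last assertion follows from
Theorem~\ref{crystal}(1).

(2) We use induction on $r$. By Proposition~\ref{onenode}, we may assume that
$\mu=\la-\ep_j$. If $j>1$, the equivalence follows from Lemma~\ref{transfer},
\eqref{normalrows} and induction.

Let $j=1$. If the last node of the first row is normal, then it is good. By (1),
the quotient $D(\mu)$ of $C(\mu)$ then embeds in $\Res D(\la)$. Conversely, let
$N$ be the image of a nonzero homogeneous homomorphism
$C(\mu)\to\Res D(\la)$. By (1), $N$ contains some $D(\la-\ep_k)$, where the last
node of row $k$ is good. By \eqref{weights} we have
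$\la-\ep_k\unlhd\la-\ep_1$. So $k=1$, and the removed node is normal.

Finally, for any $j$, such an image $N$ satisfies $N=H_{r-1}x_\mu N$ by
Lemma~\ref{idem}(1). Hence $x_\mu$ does not kill any irreducible quotient of
$N$. By \eqref{weights}, every such quotient has highest weight $\mu$. So
$D(\mu)$ is a composition factor of $\Res D(\la)$.
\end{proof}

\begin{rem}
For $q=1$, Theorem~\ref{main} recovers the identification of the two labellings
and the good and normal node rules for restriction of
\cite[Theorem A(i),(ii)]{KS}. There the second rule is phrased with the images
of the Weyl modules of $Q(n)$ under the Schur functor, in place of the
supermodules $C(\mu)$.
\end{rem}

\end{document}
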